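\documentclass[reqno]{amsart}
\usepackage{amsthm,amssymb,amsfonts}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{con}[thm]{Conjecture}
\newtheorem{thms}{Theorem}[subsection]
\newtheorem{props}[thms]{Proposition}
\newtheorem{lems}[thms]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F_2}
\newcommand{\A}{\mathcal A}

\begin{document}
\title[Singer's conjecture in rank five and degree 108]
{Singer's conjecture for the fifth algebraic transfer\\ holds in degree 108}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P_k=\F[x_1,\ldots,x_k]$, with the usual actions of the mod-2 Steenrod
algebra $\A$ and of the group $GL_k$, and let $QP_k=\F\otimes_{\A}P_k$. Singer
conjectured that his transfer
$\varphi_k:\mathrm{Tor}^{\A}_{k,n+k}(\F,\F)\to (QP_k)_n^{GL_k}$ is always onto.
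A preprint of Sum asserts that the conjecture fails for $k=5$, in the degree
$n=108$.

That assertion has no proof, simple or otherwise: we show that
$(QP_5)_{108}^{GL_5}=0$. Ph\'uc had already refuted it by computer. Our proof is
short and is done by hand. It identifies the $GL_5$-module $(QP_5)_n$ in an
infinite family of degrees containing $108$. We do not prove that the conjecture
fails for $k=5$ in any other degree.
\end{abstract}

\maketitle

%======================================
\section{Introduction}\label{s1}

The polynomial algebra $P_k=\F[x_1,\ldots,x_k]$, with $\deg x_i=1$, is the mod-2
cohomology of an elementary abelian 2-group of rank $k$. It carries commuting
actions of the Steenrod algebra $\A$ and of $GL_k=GL_k(\F)$. For an $\A$-module
$Y$, put $QY=Y/\A^+Y$, and let a subscript $n$ indicate the part of degree $n$.
Singer \cite{si} constructed a homomorphism
$$\varphi_k:\mathrm{Tor}^{\A}_{k,n+k}(\F,\F)\longrightarrow (QP_k)_n^{GL_k},$$
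which is bijective for $k\leqslant 2$ by \cite{si} and for $k=3$ by Boardman
\cite{bo}.

\begin{con}[Singer \cite{si}]\label{sconj}
The homomorphism $\varphi_k$ is onto for all $k$ and $n$.
\end{con}

The main theorem of Sum \cite{su24} states that Conjecture \ref{sconj} fails for
$k=5$. Since $\mathrm{Tor}^{\A}_{5,113}(\F,\F)=0$ by Lin \cite{li} and Chen
\cite{ch}, a nonzero invariant of degree $108$ would suffice. Sum restricts
$(QP_5)_{108}$ to the $31$ hyperplanes and finds, by a long calculation, that the
image has dimension $2170$. He then quotes the value $\dim(QP_5)_{108}=2171$,
warning that his result depends on it. The kernel would thus be an invariant line.

Ph\'uc reports in \cite[Section 1]{p1} and \cite[Remark 1.11]{p2} that this
counter-example is false. According to \cite{p1}, a computer calculation gives the
dimension $2170$ and shows that the proposed invariant is hit. The same two papers
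disprove Conjecture \ref{sconj} for $k=6$ by computer.

We set out to simplify the proof of Sum's theorem, and we do not achieve this.
\emph{The theorem is false in the degree in which it was asserted, and we have no
counter-example for $k=5$ in another degree.} As far as we know, Conjecture
\ref{sconj} is open for $k=5$. Our main result is a short proof by hand of the
correct statement in degree $108$.

\begin{thm}\label{main}
We have $(QP_5)_{108}^{GL_5}=0$. In particular, $\varphi_5$ is onto in degree $108$.
\end{thm}

Let $V=(P_5)_1$. For $0\ne v\in V$, the quotient $P_5/(v)$ is a polynomial algebra
in four variables. Reduction modulo $v$, followed by three of Kameko's
homomorphisms (see Subsection \ref{s21}), defines a $GL_5$-homomorphism
$$\rho:(QP_5)_{8q+28}\longrightarrow\bigoplus_{0\ne v\in V}Q\big(P_5/(v)\big)_q .$$
Let $\alpha(m)$ be the number of ones in the binary expansion of $m$. We deduce
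Theorem \ref{main} from the next two results.

\begin{thm}\label{thm1}
If $q\geqslant 10$ and $\alpha(q+3)\geqslant 3$, then $\rho$ is an isomorphism.
\end{thm}

\begin{thm}\label{thm2}
We have $(QP_4)_{10}^{GL_4}=0$.
\end{thm}

The group $GL_5$ permutes the $31$ summands of the target of $\rho$ transitively,
and the stabilizer of $v$ acts on its summand through a surjection onto
$GL(V/\langle v\rangle)$. So, for $q$ as in Theorem \ref{thm1},
$$(QP_5)_{8q+28}^{GL_5}\cong (QP_4)_q^{GL_4}.$$
Since $\alpha(13)=3$, we may take $q=10$, and Theorem \ref{main} follows from
Theorem \ref{thm2}. From the value $\dim(QP_4)_{10}=70$ in \cite{su15} we also
obtain $\dim(QP_5)_{108}=31\cdot 70=2170$.

The bound on $q$ is needed. The invariant line expected in degree $108$ does occur
in degree $92$.

\begin{thm}\label{thm3}
For $q=8$, the homomorphism $\rho$ is onto and its kernel has dimension one. Hence
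$(QP_5)_{92}^{GL_5}\ne 0$.
\end{thm}

This is announced in \cite{su24}, where it rests on a dimension found by computer.
It does not by itself contradict Conjecture \ref{sconj}, because
$\mathrm{Ext}_{\A}^{5,97}(\F,\F)$ contains the nonzero class $h_0g_3$ (see
\cite{li}). We do not determine $\varphi_5$ in that degree.

\begin{rem}
The closest predecessor of Theorem \ref{thm1} is the formula
$\dim(QP_k)_n=(2^k-1)\dim(QP_{k-1})_q$ for $n=(k-1)(2^d-1)+2^dq$. Following work
of Crabb--Hubbuck \cite{crh} and Nam \cite{na}, Sum \cite{su15} proved it for
$d\geqslant k-1$ and suitable $q$. Our case is $k=5$, $d=k-2$. The monomial
relations in Subsection \ref{s31} are of the kind used in \cite{na,su15}, and
restriction to hyperplanes is the method of \cite{su15,su24}. Our contribution is
to read these relations as statements about cubic functions on $V$, which reduces
the problem to the action of $\A$ on $\F[x]$. Some of the resulting dimensions may
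overlap with those in \cite{su26}. Theorem \ref{thm2} is known (see
\cite[Theorem 1.7]{p2}); we prove it so that no step relies on a computer.
\end{rem}

Section \ref{s2} collects the standard facts that we use. Theorems \ref{thm1},
\ref{thm2} and \ref{thm3} are proved in Sections \ref{s3}, \ref{s4} and \ref{s5}
respectively.

%======================================
\section{Background on hit polynomials and polynomial functions}\label{s2}

\subsection{Hit polynomials and Kameko's homomorphism}\label{s21}

A polynomial is \emph{hit} if it lies in $\A^+P_k$, and $f\equiv g$ means that
$f+g$ is hit. The squares $Sq^{2^j}$ generate $\A$, and $Sq^af=0$ for $a>\deg f$.

\begin{thms}[Wood \cite{wo}]\label{wood}
A monomial of degree $n$ with exactly $r$ odd exponents is hit if $\alpha(n+r)>r$.
\end{thms}

Wall's relations \cite{wa} give
\begin{equation}\label{wall}
Sq^{2^j}Sq^{2^i}\in\sum_{a<j}Sq^{2^a}\A\qquad\text{if } i=j \text{ or } i\leqslant j-2.
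\end{equation}
For $q=10$ we use only the cases $Sq^2Sq^2=Sq^1Sq^2Sq^1$ and
$Sq^4Sq^1=Sq^1Sq^4+Sq^2Sq^3$.

Kameko's linear map $\kappa:P_4\to P_4$ sends $x_1x_2x_3x_4y^2$ to $y$ and kills
every monomial with an even exponent. It satisfies $\kappa Sq^{2a}=Sq^a\kappa$ and
$\kappa Sq^{2a+1}=0$, so it acts on $QP_4$ (see \cite{ka}). For linear forms
$u_1,\ldots,u_r$ with $r\leqslant 4$,
\begin{equation}\label{kam}
\kappa(u_1\cdots u_r\,y^2)=
\begin{cases} y,&\text{if $u_1,\ldots,u_r$ is a basis of $(P_4)_1$},\\
0,&\text{otherwise},\end{cases}
\end{equation}
because the coefficient of $x_1x_2x_3x_4$ in $u_1u_2u_3u_4$ is the determinant.
Thus $\kappa$ does not depend on the choice of variables, and it is defined on each
$P_5/(v)$. We set
$$\rho[f]=\big([\kappa^3(f\bmod v)]\big)_{v\ne0}.$$
By \eqref{kam}, this map commutes with $GL_5$.

\subsection{Polynomial functions and syzygies}\label{s22}

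From now on $P=P_5$. Write $v=\sum_i t_i(v)x_i$ for $v\in V$. Let $R_d$ be the
space of functions $V\to\F$ of degree at most $d$ in $t_1,\ldots,t_5$. Let
$F\subset R_3$ consist of the functions vanishing at $0$. It has as a basis the
products of one, two or three distinct $t_i$.

We regard $F\otimes P$ as a space of functions $s:V\to P$, on which $P$ and $\A$
act through the values. We use the duality of Reed--Muller codes: a function on
$\F^r$ has degree at most $r-2$ if and only if its product with each affine
function has sum zero. So a function $s:V\to P$ with $s(0)=0$ belongs to
$F\otimes P$ if and only if
\begin{equation}\label{rm}
\sum_v s(v)=0\quad\text{and}\quad\sum_v t_i(v)s(v)=0\quad(1\leqslant i\leqslant5).
\end{equation}
Since $v^{2^a}=\sum_it_i(v)x_i^{2^a}$, the function $v\mapsto g(v)v^{2^a}$ lies in
$F\otimes P$ for every $g\in R_2$. Let $D$ be the $P$-submodule generated by these
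functions for $g\in R_2$ and $a=0,1,2$.

Besides the exactness of the Koszul complex of a set of variables, we need one
fact from commutative algebra.

\begin{thms}[Buchsbaum--Rim \cite{br}; see {\cite[Theorem A2.10]{ei}}]\label{buch}
Suppose that the $2\times2$ minors $\Delta_{ij}$ of a $2\times5$ matrix over $P$
generate an ideal of height $4$. Then the kernel of the matrix is generated by the
vectors $\Delta_{jl}e_i+\Delta_{il}e_j+\Delta_{ij}e_l$ with $i<j<l$, where
$e_1,\ldots,e_5$ is the standard basis of $P^5$.
\end{thms}

This applies to the matrix with rows $(x_i)$ and $(x_i^2)$. Indeed, over
$\overline{\mathbb F}_2$ the common zeros of its minors $x_ix_j(x_i+x_j)$ form $31$
lines.

%======================================
\section{Proof of Theorem \ref{thm1}}\label{s3}

In this section $\alpha(q+3)\geqslant3$ and $n=8q+28$. Put
$$N=\bigoplus_{0\ne v\in V}P/(v),\qquad
\pi:F\otimes P\to N,\quad \pi(s)=(s(v)\bmod v)_v,$$
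and let $M$ be the image of $\pi$. It is an $\A$-submodule of $N$. We show that
$(QM)_q$ maps onto $(QP_5)_n$, and then compare $QM$ with $QN$.

\subsection{Generators indexed by cubic functions}\label{s31}

Put $X=x_1x_2x_3x_4x_5$, $X_i=X/x_i$ and $X_{ij}=X/(x_ix_j)$ for $i\ne j$.

\begin{lems}\label{bd1}
If $\alpha(m+3)\geqslant 3$, then the following hold in degree $2m+4$.

{\rm i)} Every monomial that is not of the form $X_iy^2$ is hit.

{\rm ii)} If $y$ is hit, then $X_iy^2$ is hit.

{\rm iii)} For every $z$ of degree $m-1$, the sum $\sum_aX_a(x_az)^2$ is hit.
\end{lems}

\begin{proof}
A monomial as in i) has either no odd exponent or two, and
$\alpha(2m+6)\geqslant3$. So Theorem \ref{wood} applies. By the Cartan formula,
$Sq^{2a}(X_iz^2)+X_i(Sq^az)^2$ is a sum of such monomials, which gives ii). The sum
in iii) equals $Sq^1(Xz^2)$.
\end{proof}

\begin{props}\label{md1}
There is a linear surjection $\Psi:(F\otimes P)_q\to(QP_5)_n$ with
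$$\Psi(t_it_jt_l\otimes y)=[X_iX_j^2X_l^4y^8]$$
for all $i,j,l$, distinct or not. It vanishes on $(F\otimes\A^+P)_q$ and on $D_q$.
Moreover, $\rho\Psi(s)$ is the class of $\pi(s)$ in $(QN)_q$.
\end{props}

\begin{proof}
Since $\alpha((2m+4)+3)=\alpha(m+3)+1$, Lemma \ref{bd1} applies to $m=q$, $2q+4$
and $4q+12$. Write
$$\langle i,j,l;y\rangle=[X_i(X_j(X_ly^2)^2)^2].$$
By i) and ii), these classes span $(QP_5)_n$, and they vanish when $y$ is hit.

Take $z=X_{ij}y^2$ in iii), with $m=2q+4$ or $4q+12$. For $a\ne i,j$, the monomials
of $x_az$ have two odd exponents, so the $a$-th term is hit by i) and ii). The two
remaining terms give $X_iX_j^2y^4\equiv X_jX_i^2y^4$. Together with ii), this shows
that $\langle i,j,l;y\rangle$ is symmetric in $i,j,l$.

Next take $z=Xw^2$ in iii), with $m=4q+12$. Since $x_aX=X_ax_a^2$, we get
\begin{equation}\label{ct1}
\sum_aX_aX_a^2(x_aw)^4\equiv0\qquad(\deg w=2q+3).
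\end{equation}
For $w=X_{ij}y^2$, the terms with $a\ne i,j$ are again hit, so
$\langle i,i,j;y\rangle=\langle j,j,i;y\rangle$. Therefore
$\langle i,j,l;y\rangle$ depends only on $y$ and the set $\{i,j,l\}$, and $\Psi$ is
well defined.

Let $\deg z=q-1$. For $w=Xz^2$, \eqref{ct1} reads
$\sum_a\langle a,a,a;x_az\rangle=0$. From iii) with $m=q$, and ii), we get
$\sum_a\langle i,j,a;x_az\rangle=0$. These equalities say that $\Psi$ kills the
function $g(v)vz$ for $g=1$ and for $g=t_it_j$, hence for all $g\in R_2$. The
identities
$$v^2z=Sq^1(vz)+v\,Sq^1z,\qquad v^4z=Sq^2(v^2z)+v^2Sq^2z,$$
valid for all $z\in P$, now show that $\Psi$ kills $D_q$.

Finally, the $x_a$ with $a\ne i$ form a basis of $V/\langle v\rangle$ exactly when
$t_i(v)=1$. So \eqref{kam} gives
\begin{equation}\label{ct2}
\kappa(X_iy^2\bmod v)=t_i(v)\,y\bmod v .
\end{equation}
Three applications of this formula prove the last assertion.
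\end{proof}

\subsection{The kernel of $\pi$}

\begin{lems}\label{bd2}
We have $\ker\pi=D$.
\end{lems}

\begin{proof}
Clearly $D\subset\ker\pi$. Let $s\in\ker\pi$, so that $v$ divides $s(v)$ for every
$v\ne0$.

Suppose first that $s$ is supported on $U_I=\langle x_i:i\in I\rangle$, where
$|I|=3$. By \eqref{rm} and Reed--Muller duality on $U_I$, the restriction of $s$ to
$U_I$ is linear. The determinant
$\det(x_i^{2^a})_{i\in I,\,0\leqslant a\leqslant2}$ is the product of the seven
nonzero elements of $U_I$. So Cramer's rule gives rational functions $y_0,y_1,y_2$
with
$$s(v)=vy_0+v^2y_1+v^4y_2\qquad(v\in U_I).$$
Each nonzero $v\in U_I$ divides each numerator in Cramer's rule, because the sum of
the rows $i$ with $t_i(v)=1$ has all its entries among $s(v),v,v^2,v^4$. Hence
$y_a\in P$. The characteristic function of $U_I$ lies in $R_2$, so $s\in D$.

We reduce the general case to this one. Consider the $16$ vectors with at most two
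zero coordinates. The values on them of the $16$ functions $\prod_{i\in J}(1+t_i)$,
$|J|\leqslant2$, form a unitriangular matrix. After subtracting functions $g(v)vz$
with $g\in R_2$, we may therefore assume that $s$ is supported on the vectors $x_i$
and $x_i+x_j$. Write
$$s(x_i+x_j)=(x_i+x_j)z_{ij},\qquad f_i=\sum_{j\ne i}x_jz_{ij},$$
where $z_{ij}=z_{ji}$. The conditions \eqref{rm} become
$$s(x_i)=f_i+x_i\sum_{j\ne i}z_{ij},\qquad \sum_if_i=0.$$
So $s$ is determined by $(z_{ij})$. A family $(z_{ij})$ comes from an element of
$\ker\pi$ if and only if $f_i=x_ih_i$ for polynomials $h_i$ with $\sum_ix_ih_i=0$.

By the symmetry of $z_{ij}$, we also have $\sum_ix_i^2h_i=\sum_ix_if_i=0$. By
Theorem \ref{buch}, $(h_i)$ is a $P$-combination of solutions $h^I$ of these two
equations, each supported on a set $I$ of three indices. Since
$\sum_{i\in I}x_i(x_ih_i^I)=0$, the Koszul complex of the variables $x_i$,
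$i\in I$, provides a symmetric family $(z^I_{ij})$, supported on the pairs in $I$,
with $\sum_{j\ne i}x_jz^I_{ij}=x_ih_i^I$. This family defines an element of
$\ker\pi$ supported on $U_I$.

After subtracting multiples of these elements, we have $f_i=0$ for all $i$. By the
Koszul complex of $x_1,\ldots,x_5$, the family $(z_{ij})$ is then a $P$-combination
of families whose only nonzero entries are $z_{ij}=x_l$, $z_{il}=x_j$,
$z_{jl}=x_i$. These also define elements of $\ker\pi$ supported on some $U_I$.
\end{proof}

By Proposition \ref{md1} and Lemma \ref{bd2}, $\Psi$ factors through $(QM)_q$. We
obtain maps
\begin{equation}\label{ct3}
(QM)_q\overset{\overline\Psi}{\longrightarrow}(QP_5)_n
\overset{\rho}{\longrightarrow}(QN)_q ,
\end{equation}
in which $\overline\Psi$ is onto and the composite is induced by the inclusion
$M\subset N$.

\subsection{Reduction to one variable}

Regard polynomials as functions on the dual space $V^*$. Let
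$C=\bigoplus_{0\ne\ell\in V^*}\F[x]$. For $y=(y_v)\in N_m$, define
$\sigma(y)\in C_m$ by
$$\sigma(y)_\ell=\sum_{v\ne0,\ v(\ell)=0}y_v(\ell)\,x^m .$$
The map $\sigma$ is a sum of linear substitutions, so it is $\A$-linear.

\begin{lems}\label{bd3}
For $m\geqslant4$, the sequence
$0\to M_m\to N_m\overset{\sigma}{\to}C_m\to0$ is exact. Moreover, let
$a_1,\ldots,a_r$ be positive integers with sum $m$, where $r\geqslant4$. Then $C_m$
is spanned by the images of the products $u_1^{a_1}\cdots u_r^{a_r}$ of linear
forms in the summands of $N$.
\end{lems}

\begin{proof}
Given $\ell\ne0$, choose $v\ne0$ with $v(\ell)=0$, and a basis $u_1,\ldots,u_4$ of
$V/\langle v\rangle$ with $u_i(\ell)=1$ for all $i$. Put $u_i=u_1$ for $i>4$. On
the hyperplane $v=0$, the product $u_1^{a_1}\cdots u_r^{a_r}$ is nonzero only at
$\ell$. This proves the second assertion, and the surjectivity of $\sigma$.

Let $y\in N_m$. Choose representatives $y_v\in P$ of degree $m$, and define
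$w=\sum_{i=0}^5w_ie_i\in P^6$ by
$$w_0=\sum_vy_v,\qquad w_i=\sum_vt_i(v)y_v\quad(i\geqslant1).$$
By \eqref{rm}, $y\in M$ if and only if $w=0$ for some choice of representatives.
The coefficient of $x^m$ in $\sigma(y)_\ell$ is
$$\sum_v(1+v(\ell))\,y_v(\ell)=\Big(w_0+\sum_{i\geqslant1}x_iw_i\Big)(\ell).$$
In particular $\sigma(M)=0$.

Conversely, let $\sigma(y)=0$. By changing the representatives at $x_i$, $x_j$ and
$x_i+x_j$, we can add to $w$ any multiples of
$$x_i(e_0+e_i),\qquad x_ix_j(e_i+e_j),\qquad x_je_i+x_ie_j .$$
With the first kind we make $w_0=0$. The homogeneous polynomial
$f=\sum_{i\geqslant1}x_iw_i$ then vanishes on $V^*$. Modulo the binomials
$x_i^2x_j+x_ix_j^2$, two monomials of equal degree involving the same variables are
congruent, and distinct squarefree monomials are linearly independent as functions.
So $f$ lies in the ideal of these binomials, and with the second kind we make
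$f=0$. By the Koszul complex, with the third kind we make $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By \eqref{ct3}, it suffices to prove that $(QM)_q\to(QN)_q$ is bijective. Let
$\alpha_i(m)$ be the coefficient of $2^i$ in the binary expansion of $m$. Then
\begin{equation}\label{ct4}
Sq^{2^i}x^{m-2^i}=x^m\qquad\text{if } m\geqslant2^i \text{ and } \alpha_i(m)=0.
\end{equation}
Let $c$ be the least index with $\alpha_c(q)=0$. Since $\alpha(q+3)\geqslant3$, we
have $q\ne2^c-1$. So $q\geqslant2^{c+1}$ and $q-2^c\geqslant5$. By \eqref{ct4}, the
map $Sq^{2^c}:C_{q-2^c}\to C_q$ is bijective. Lemma \ref{bd3} gives
$N_q=M_q+Sq^{2^c}N_{q-2^c}$, which proves surjectivity.

For injectivity, let
$$s=\sum_{2^{j+1}\leqslant q}Sq^{2^j}y_j\in M_q,\qquad y_j\in N_{q-2^j}.$$
We shall rewrite this sum so that $y_j\in M$ for all $j\ne c$. Then
$Sq^{2^c}\sigma(y_c)=\sigma(s)=0$, so $y_c\in M$ as well, and $s\in\A^+M$.

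We treat the indices $j\ne c$ in decreasing order. For each of them it is enough to
find $y\in N_{q-2^j}$ with
\begin{equation}\label{ct5}
\sigma(y)=\sigma(y_j),\qquad Sq^{2^j}y\in\sum_{a<j}Sq^{2^a}N .
\end{equation}
Indeed, we can then replace $y_j$ by $y_j+y\in M$, and compensate in the terms of
smaller index.

\smallskip
\emph{Case 1: $\alpha_j(q)=1$ or $j\geqslant c+2$.} Put $i=j$ if $\alpha_j(q)=1$,
and $i=c$ otherwise. Then $\alpha_i(q-2^j)=0$. If $i=j$, we have
$q\geqslant3\cdot2^j$; if $i=c$, we have $2^j+2^i\leqslant5q/8$. In both cases
$q-2^j-2^i\geqslant q/3>3$. By \eqref{ct4} and Lemma \ref{bd3}, there is $y'\in N$
with $\sigma(Sq^{2^i}y')=\sigma(y_j)$. By \eqref{wall}, the element $y=Sq^{2^i}y'$
satisfies \eqref{ct5}. For $q=10$ this is the only case that occurs.

\smallskip
\emph{Case 2: $j=c+1$ and $\alpha_j(q)=0$.} Here $q=2^c-1+2^{c+2}b$ with
$b\geqslant1$. In the summands of $N$, consider the elements
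$$y=uw^{2^c},\qquad u=u_0u_1^2\cdots u_{c-1}^{2^{c-1}},$$
where the $u_i$ are linear forms. For $w$ we take a product of two linear forms if
$b=1$, and the square of a product of $2b-1$ linear forms if $b\geqslant2$. Then
$\deg y=q-2^j$, and $Sq^2w$ is a square of positive degree. Since
$(x_if)^2=Sq^1(x_if^2)$, we can write $Sq^2w=Sq^1w'$. As $\deg u<2^c$, the Cartan
formula gives
$$Sq^{2^{c+1}}y=u(Sq^2w)^{2^c}=Sq^{2^c}\big(u(w')^{2^c}\big).$$
The number of freely chosen linear forms in $y$ is $c+\max(2,2b-1)$. It is at least
$4$ unless $q=4$, $8$ or $9$. By Lemma \ref{bd3}, some sum of these elements
satisfies \eqref{ct5}.
\end{proof}

%======================================
\section{Proof of Theorem \ref{thm2}}\label{s4}

Let $[f]\in(QP_4)_{10}$ be invariant. By Boardman's theorem,
$(QP_3)_{10}^{GL_3}\cong\mathrm{Tor}^{\A}_{3,13}(\F,\F)$, and this group is zero
(see \cite{li}). So $f$ becomes hit modulo each nonzero linear form. This has two
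consequences.

First, the Steenrod squares preserve the set of variables occurring in a monomial.
So we may assume that every monomial of $f$ involves all four variables.

Second, every linear substitution $P_4\to\F[x,y]$ takes $f$ to a hit polynomial.
\emph{The coefficient of $x^3y^7$ in this polynomial is zero}, because
$\binom{2^a-1-i}{i}$ is even for $0<i<2^a$.

The hit polynomials of degree $3$ are spanned by the $x_i^2x_j+x_ix_j^2$. So
$(QP_4)_3$ is the space of functions on $\F^4$ of degree at most $3$ that vanish at
$0$. It has no nonzero invariant, since the characteristic function of
$\F^4\setminus\{0\}$ has degree $4$. Hence $\kappa f=Sq^1z$ for some $z$. After
adding $Sq^2(x_1x_2x_3x_4z^2)$ to $f$, and discarding squares, we may assume that
every monomial of $f$ has exactly two odd exponents.

Write monomials as exponent vectors. Up to order, those of $f$ are among
$$(3,4,1,2),\quad(1,1,4,4),\quad(3,3,2,2),\quad(5,2,2,1),\quad(6,2,1,1).$$
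Monomials with only even exponents are hit, and we have
\begin{align*}
Sq^2(1,1,2,4)&=(1,1,4,4)+(2,2,2,4),\\
Sq^1(3,4,1,1)&=(4,4,1,1)+(3,4,2,1)+(3,4,1,2),\\
Sq^1(3,3,2,1)&=(3,3,2,2)+(4,3,2,1)+(3,4,2,1),\\
Sq^2(3,2,2,1)&=(5,2,2,1)+(3,4,2,1)+(3,2,4,1)+(4,2,2,2),\\
Sq^1(5,2,1,1)&=(6,2,1,1)+(5,2,2,1)+(5,2,1,2).
\end{align*}
Let $\{i,j,k,l\}=\{1,2,3,4\}$. By the first two equalities, the class
$c_{ij}=[x_i^3x_j^4x_kx_l^2]$ depends only on $(i,j)$. By the third,
$$c_{ij}+c_{ji}=[x_ix_j(x_1x_2x_3x_4)^2].$$
The five together show that $[f]=\sum_{i\ne j}\gamma_{ij}c_{ij}$ for some
$\gamma_{ij}\in\F$.

We now compute the coefficient of $x^3y^7$ under three substitutions for
$(x_i,x_j,x_k,x_l)$. The substitution $(x,y,y,y)$ gives
$$\gamma_{ij}+\gamma_{ik}+\gamma_{il}=0.$$
The substitution $(y,y,x,x)$ gives $\gamma_{ij}=\gamma_{ji}$, so that
$f\equiv\sum_{a<b}\gamma_{ab}x_ax_b(x_1x_2x_3x_4)^2$. Applied to this last
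expression, the substitution $(y,y,x,x+y)$ gives
$$\gamma_{ij}=\sum_{a<b}\gamma_{ab}.$$
So all the $\gamma_{ij}$ are equal, and by the first relation they are zero. This
proves Theorem \ref{thm2}, and with it Theorem \ref{main}.\qed

%======================================
\section{Proof of Theorem \ref{thm3}}\label{s5}

Since $\alpha(11)=3$, the maps \eqref{ct3} are defined for $q=8$. The map
$Sq^1:C_7\to C_8$ is bijective, so $\rho$ is onto by Lemma \ref{bd3}. We construct a
linear form $\xi$ on $(QP_5)_{92}$ that maps $\ker\rho$ isomorphically to $\F$.

For $f\in P_4$ of positive degree, let $\tau(f)$ be the sum of the values of $f$ on
$\F^4$. A monomial has $\tau=1$ exactly when it involves all four variables. For
$b\in N_6$, put $\epsilon(b)=\sum_v\tau(b_v)$. This is the sum of the $31$
coefficients of $\sigma(b)$.

Define a linear form $\phi$ on $(P_4)_8$ as follows. It equals $1$ on $(1,1,1,5)$
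and on the nine monomials obtained from
$$(4,2,1,1),\quad(4,1,1,2),\quad(3,2,1,2)$$
by cyclic permutations of the first three places. It vanishes on all other
monomials. Then
\begin{equation}\label{ct6}
\phi Sq^1=0,\qquad\phi Sq^2=\tau,\qquad\phi Sq^4=0 .
\end{equation}
To see this, it suffices to consider monomials involving all four variables, up to
the cyclic symmetry. Under $Sq^1$, each of $(4,1,1,1)$, $(3,2,1,1)$, $(3,1,1,2)$
yields two of the ten monomials, and the other monomials of degree $7$ yield none.
Under $Sq^2$, each of $(3,1,1,1)$, $(1,1,1,3)$, $(2,2,1,1)$, $(2,1,1,2)$ yields
exactly one. Finally, $Sq^4$ yields only squares.

Identify each $P/(v)$ with $P_4$ by a choice of variables, and put
$$\xi(f)=\sum_{v\ne0}\phi\,\kappa^3(f\bmod v),\qquad f\in(P_5)_{92}.$$
By \eqref{ct6} and Kameko's identities, $\xi Sq^{2^j}=0$ for $j\ne4$. For $f$ of
degree $76$, we have $\xi(Sq^{16}f)=\epsilon(b)$ with $b=(\kappa^3(f\bmod v))_v$.
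The degrees $76$, $36$, $16$ are even, so \eqref{kam} and \eqref{ct2} show that
$b\in M$. Hence $\epsilon(b)=0$, and $\xi$ is defined on $(QP_5)_{92}$.

By \eqref{ct3}, $\ker\rho$ consists of the classes $\overline\Psi[s]$ with
$s\in M_8\cap\A^+N$. Since $Sq^4N_4$ consists of squares, it lies in $Sq^1N_7$. So
$s=Sq^1a+Sq^2b$ with $a\in N_7$ and $b\in N_6$. By \eqref{ct2} and \eqref{ct6},
$$\xi\overline\Psi[s]=\epsilon(b).$$
Every $b\in N_6$ occurs here, because $N_8=M_8+Sq^1N_7$. Thus $\xi$ is nonzero on
$\ker\rho$.

Suppose that $\epsilon(b)=0$. Two distinct nonzero points of $V^*$ lie on a common
hyperplane $v=0$, and on it the characteristic function of the pair is a product of
three linear forms. Since $\sigma(b)$ has an even number of nonzero coordinates,
there is $w\in N_3$ with $\sigma(w^2)=\sigma(b)$. Then $b+w^2\in M$, and the square
$Sq^2(w^2)$ lies in $Sq^1N_7$. So $s=Sq^1a'+Sq^2(b+w^2)$ for some $a'\in N_7$.
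Applying $\sigma$ gives $Sq^1\sigma(a')=0$, whence $a'\in M$. Therefore
$s\in\A^+M$ and $\overline\Psi[s]=0$.

So $\ker\rho$ is a $GL_5$-submodule of dimension one over $\F$, and its nonzero
element is invariant.\qed

%======================================
\end{document}
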